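\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\G}{{\mathbb{G}}}
\newcommand{\Hp}{{\mathbb{H}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Poles and non-symmetry of Green functions]{Green functions of the spectral ball at arbitrary poles, and non-symmetry on the symmetrized polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
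We identify the Green function of the spectral ball, for every pole, with a Green function of the symmetrized polydisk $\G_n$ whose singularity is read off the Jordan form of the pole. This yields the best constants in the comparison between the usual Green functions of the two domains, and shows that the Green function determines its pole up to similarity. We also prove the conjecture of Thomas, Trao and Zwonek that the Green function of $\G_n$ is not symmetric for any $n\ge 3$. The proof computes this function exactly along a coordinate axis, and shows that it differs from the logarithm of the Lempert function.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{intro}

We write $\D$ for the unit disk, $e_1,\dots,e_n$ for the standard basis of $\C^n$, and $\mathcal M_n$ for the space of complex $n\times n$ matrices, with an operator norm. The spectrum and spectral radius of $M$ are $sp(M)$ and $\rho(M)$. For $s\in\C^n$ put
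$$
P_s(x):=x^n+\sum_{j=1}^n(-1)^js_jx^{n-j},
$$
and define $\sigma:\mathcal M_n\to\C^n$ by $P_{\sigma(M)}(x)=\det(xI-M)$. We also write $\rho(s)$ for the largest modulus of a zero of $P_s$. By Vesentini's theorem \cite{Ve}, $\log\rho$ is plurisubharmonic. The \emph{spectral ball} and the \emph{symmetrized polydisk} are
$$
\Omega_n:=\{M\in\mathcal M_n:\rho(M)<1\},\qquad \G_n:=\{s\in\C^n:\rho(s)<1\}.
$$
A matrix is \emph{cyclic} if each of its eigenvalues has a single Jordan block, and \emph{derogatory} otherwise.

\begin{defn}
For a domain $D$ and $p,z\in D$, the Green function, the Lempert function and the Carath\'eodory pseudodistance are
\begin{align*}
g_D(p,z)&:=\sup\{u(z):u\in PSH_-(D),\ u\le\log\|\cdot-p\|+O(1)\mbox{ near }p\},\\
l_D(p,z)&:=\inf\{|\zeta|:\varphi\in\O(\D,D),\ \varphi(0)=p,\ \varphi(\zeta)=z\},\\
c^*_D(p,z)&:=\sup\{|f(z)|:f\in\O(D,\D),\ f(p)=0\}.
\end{align*}
\end{defn}

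We use the following standard facts \cite{JP,Kl}. All three functions decrease under holomorphic maps, $l_D$ and $c_D^*$ are symmetric, and $\log c_D^*\le g_D\le\log l_D$. The function $g_D(p,\cdot)$ belongs to the family that defines it. If $D$ is bounded, then $g_D(p,z)=\log\|z-p\|+O(1)$ near $p$.

Two matrices of $\Omega_n$ with the same characteristic polynomial lie on an entire curve in $\Omega_n$, so $g_{\Omega_n}(V,M)$ depends on $M$ only through $\sigma(M)$ \cite{EZ}. Thomas, Trao and Zwonek \cite[Theorem 1.4]{TTZ} proved that the inequality
\begin{equation}
\label{contr}
g_{\Omega_n}(V,M)\ge g_{\G_n}(\sigma(V),\sigma(M))
\end{equation}
is an equality for all $M$ if and only if $V$ is cyclic. For derogatory $V$ they estimated the two sides along one line through $V$. Our first result describes the left hand side for all $V$ and $M$.

For $\la\in sp(V)$, let $m_1(\la)\ge\dots\ge m_{r(\la)}(\la)$ be the sizes of the Jordan blocks of $V$ with eigenvalue $\la$, and let $n(\la)$ be their sum.

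\begin{defn}
For $\la\in sp(V)$ and $1\le i\le n(\la)$, let
$$
d_i(\la)=d_i^V(\la):=\min\{d:m_1(\la)+\dots+m_d(\la)\ge i\},
$$
and let $a_{\la,i}(s)$ be the coefficient of $(x-\la)^{n(\la)-i}$ in the Taylor expansion of $P_s$ at $\la$. We put
$$
N_V(s):=\max_{\la,i}|a_{\la,i}(s)|^{1/d_i(\la)}.
$$
\end{defn}

By Hermite interpolation, the $n$ functions $a_{\la,i}$ are affine coordinates on $\C^n$, centered at $\sigma(V)$.

\begin{theorem}
\label{formula}
For all $V,M\in\Omega_n$,
\begin{multline*}
g_{\Omega_n}(V,M)=\sup\{u(\sigma(M)):u\in PSH_-(\G_n),\\
u\le\log N_V+O(1)\mbox{ near }\sigma(V)\}.
\end{multline*}
Moreover, there is a constant $C=C(V)$ such that, for all $M\in\Omega_n$,
$$
\log N_V(\sigma(M))-C\le g_{\Omega_n}(V,M)\le\log N_V(\sigma(M))+C.
$$
\end{theorem}

Up to a constant factor, the supremum is a Green function with singularities along an ideal, as studied in \cite{RS}. The integers $d_i$ come from the work of Thomas and Trao \cite{TT} and of Nikolov, Thomas and Tran \cite{NTT} on lifting analytic disks from $\G_n$ to $\Omega_n$.

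\begin{cor}
\label{sharp}
Let $V,W\in\Omega_n$, and let $r:=\max_\la r(\la)$ be the largest dimension of an eigenspace of $V$.
\begin{enumerate}
\item For all $M\in\Omega_n$,
$$
g_{\G_n}(\sigma(V),\sigma(M))\le g_{\Omega_n}(V,M)\le\frac1r\,g_{\G_n}(\sigma(V),\sigma(M)).
$$
Both constants are optimal for every $V$. In particular, there is $X\in\mathcal M_n$ such that, as $\zeta\to0$,
\begin{align*}
g_{\Omega_n}(V,V+\zeta X)&=\log|\zeta|+O(1),\\
g_{\G_n}(\sigma(V),\sigma(V+\zeta X))&=r\log|\zeta|+O(1).
\end{align*}
\item We have $g_{\Omega_n}(V,\cdot)\le g_{\Omega_n}(W,\cdot)$ if and only if $\sigma(V)=\sigma(W)$ and $d_i^V(\la)\le d_i^W(\la)$ for all $\la,i$. The two functions are equal if and only if $V$ and $W$ are similar.
\end{enumerate}
\end{cor}

The estimates of \cite{TTZ} give the ratio $n(\la)/m_1(\la)$ in place of $r$. This ratio is smaller than $r(\la)$ unless all the blocks for $\la$ have the same size.

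It is natural to expect that, for derogatory $V$, the inequality \eqref{contr} is strict for generic $M$. A similar expectation for the Lempert function appears in \cite[Section 5]{TT}. In general this is false.

\begin{prop}
\label{open}
For each $n\ge6$ there is a derogatory $V\in\Omega_n$ such that equality holds in \eqref{contr} for all $M$ in a non-empty open subset of $\Omega_n$.
\end{prop}

We now turn to symmetry, which Green functions may lack even on strictly pseudoconvex domains \cite{BD}. The non-symmetry of $g_{\Omega_n}$ found in \cite{TTZ} is caused by derogatory poles and gives no information on $\G_n$. On $\G_2$ we have $c^*=l$ \cite{AY,Co1}, so $g_{\G_2}$ is symmetric. It was conjectured in \cite[Section 1]{TTZ} that $g_{\G_n}$ is not symmetric for $n\ge3$. We prove this with explicit pairs of points.

\begin{theorem}
\label{asym}
Let $n\ge3$.
\begin{enumerate}
\item For all $t\in\D$,
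$$
g_{\G_n}(0,te_{n-1})=\log l_{\G_n}(0,te_{n-1})=\log|t|.
$$
\item If $\cos\frac{\pi}{n-1}<|t|<1$, then
$$
g_{\G_n}(te_{n-1},0)<\log|t|.
$$
\end{enumerate}
Consequently $g_{\G_n}$ is symmetric if and only if $n\le2$, and $g_{\G_n}=\log l_{\G_n}$ if and only if $n\le 2$.
\end{theorem}

For $n=3$, part (2) covers every $t\in\D\setminus\{0\}$. For $n\ge4$ we do not know whether the restriction on $|t|$ is needed. Since \eqref{contr} is an equality for cyclic poles, the theorem also shows that, for $n\ge3$, the function $g_{\Omega_n}$ is non-symmetric and different from $\log l_{\Omega_n}$ even on pairs of cyclic matrices. The example of $g_{\Omega_n}\ne\log l_{\Omega_n}$ in \cite[Section 6]{TT} uses a scalar matrix.

The Azukawa and Carath\'eodory--Reiffen pseudometrics are
\begin{align*}
A_D(p;X)&:=\limsup_{\zeta\to0}|\zeta|^{-1}\exp g_D(p,p+\zeta X),\\
\gamma_D(p;X)&:=\sup\{|f'(p)X|:f\in\O(D,\D),\ f(p)=0\}.
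\end{align*}
Continuing \cite{NPTZ}, the paper \cite{TTZ} shows that $A_{\G_n}(0;e_{n-1})\ge(1-1/n)^{1/(n-1)}$, and separates $c^*_{\G_n}$ from $\exp g_{\G_n}$ at $(0,te_{n-1})$ for small $t\neq0$. We obtain the exact value and the full range of $t$.

\begin{cor}
\label{carazu}
For $n\ge3$ we have $\gamma_{\G_n}(0;e_{n-1})<A_{\G_n}(0;e_{n-1})=1$, and $c^*_{\G_n}(0,te_{n-1})<\exp g_{\G_n}(0,te_{n-1})$ whenever $0<|t|<1$.
\end{cor}

Sections \ref{pfformula} and \ref{pfopen} deal with the spectral ball. The proof of Theorem \ref{asym}, in Sections \ref{pflow} and \ref{pfup}, is independent of them.

\section{Proof of Theorem \ref{formula} and Corollary \ref{sharp}}
\label{pfformula}

The next lemma says that $N_V(s)$ is comparable to the distance from $V$ to the fiber $\sigma^{-1}(s)$. It is a uniform version of the local lifting criterion of \cite[Section 3]{NTT}. The matrices in its proof are adapted from \cite[Section 4]{TT}.

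\begin{lemma}
\label{dist}
Given $V\in\Omega_n$, there is $C>0$ such that:
\begin{enumerate}
\item $N_V(\sigma(V+A))\le C\|A\|$ whenever $\|A\|\le1$;
\item each $s$ close enough to $\sigma(V)$ equals $\sigma(V+A)$ for some $A$ with $\|A\|\le CN_V(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A conjugation only changes $C$. So we assume that $V=\bigoplus_\la V_\la$ is in upper triangular Jordan form, with the blocks of each $V_\la$ in order of decreasing size.

(1) Up to sign, $a_{\la,i}(\sigma(V+A))$ is the sum of the principal minors of order $n-n(\la)+i$ of $V-\la I+A$. The index set $E$ of such a minor contains at least $i$ indices belonging to $V_\la$, so it meets at least $d_i(\la)$ Jordan blocks of $V_\la$. In each of these blocks, the smallest index of $E$ gives a zero column of the corresponding principal submatrix of $V-\la I$. Hence the minor has at least $d_i(\la)$ columns of size $O(\|A\|)$, and it is $O(\|A\|^{d_i(\la)})$.

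(2) Put $\eps:=N_V(s)$. We may assume $0<\eps\le1$. Grouping the zeros of $P_s$ near each $\la$, write $P_s=\prod_\la Q_\la$ with
$$
Q_\la(x)=(x-\la)^{n(\la)}+\sum_{i=1}^{n(\la)}b_{\la,i}(x-\la)^{n(\la)-i}.
$$
The function $Q_\la/P_s$ is holomorphic and bounded on a fixed disk around $\la$, uniformly in $s$. Therefore $b_{\la,i}$ is a linear combination, with bounded coefficients, of the $a_{\la,j}(s)$ with $i\le j\le n(\la)$. Since $d_j(\la)$ is non-decreasing in $j$, we get $b_{\la,i}=O(\eps^{d_i(\la)})$.

Consider a $\nu\times\nu$ matrix with entries $f_1,\dots,f_{\nu-1}$ just above the diagonal, first column $(c_1,\dots,c_\nu)$, and zeros elsewhere. Its characteristic polynomial is
\begin{equation}
\label{charpoly}
x^\nu-\sum_{i=1}^\nu c_if_1\cdots f_{i-1}\,x^{\nu-i}.
\end{equation}
Starting from $V_\la-\la I$, replace each zero just above the diagonal by $\eps$. Then $f_1\cdots f_{i-1}=\eps^{d_i(\la)-1}$, because the index $i$ lies in block number $d_i(\la)$. Next take $c_i:=-b_{\la,i}\eps^{1-d_i(\la)}=O(\eps)$ as first column. Adding back $\la I$, we obtain a matrix $V_\la+O(\eps)$ with characteristic polynomial $Q_\la$. The direct sum of these matrices is the required $V+A$.
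\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $C_s$ be the companion matrix of $P_s$, and put $G(s):=g_{\Omega_n}(V,C_s)$. Then $G\in PSH_-(\G_n)$ and $g_{\Omega_n}(V,\cdot)=G\circ\sigma$.

Since $g_{\Omega_n}(V,V+A)\le\log\|A\|+O(1)$, Lemma \ref{dist}(2) gives $G\le\log N_V+O(1)$ near $\sigma(V)$. So $G$ belongs to the family in the statement. If $u$ is any member of that family, Lemma \ref{dist}(1) shows that $u\circ\sigma$ is a competitor for $g_{\Omega_n}(V,\cdot)$, so $u\le G$. This proves the formula.

The function $\log N_V$ is plurisubharmonic and bounded above on $\G_n$. Hence $\log N_V-C$ belongs to the family for large $C$, which gives the lower bound. The upper bound is already known near $\sigma(V)$. Elsewhere it holds because $G<0$ and $N_V$ stays away from $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
We keep the notation $G$. At the point with coordinate $a_{\la,i}=\zeta$ and all other coordinates zero, Theorem \ref{formula} gives
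\begin{equation}
\label{axis}
G=\frac1{d_i(\la)}\log|\zeta|+O(1),\qquad g_{\G_n}(\sigma(V),\cdot)=\log|\zeta|+O(1).
\end{equation}

(1) The first inequality is \eqref{contr}. Since $d_i(\la)\le r$, we have $rG(s)\le\log\|s-\sigma(V)\|+O(1)$, which gives the second. Optimality follows from \eqref{axis}, because $d_1(\la)=1$ and $d_{n(\la)}(\la)=r(\la)$.

To construct $X$, take $V$ in Jordan form and $\la$ with $r(\la)=r$. As in \cite[Section 3]{TT}, let $X$ have entries $1$ in the lower left corner of $V_\la$ and at the zeros just above the diagonal of $V_\la$, and $0$ elsewhere. By \eqref{charpoly}, $s=\sigma(V+\zeta X)$ satisfies
$$
P_s(x)=\big((x-\la)^{n(\la)}-\zeta^r\big)\prod_{\mu\in sp(V)\setminus\{\la\}}(x-\mu)^{n(\mu)}.
$$
Thus $s-\sigma(V)$ is $\zeta^r$ times a fixed vector, and $a_{\la,n(\la)}(s)\ne0$ for $\zeta\neq0$. So $N_V(s)$ is comparable to $|\zeta|$, and both estimates follow.

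(2) Suppose $g_{\Omega_n}(V,\cdot)\le g_{\Omega_n}(W,\cdot)$. Evaluating at $W$ gives $N_V(\sigma(W))=0$, that is, $\sigma(V)=\sigma(W)$. Then \eqref{axis} gives $d_i^V(\la)\le d_i^W(\la)$. Conversely, these conditions imply $N_V\le N_W$ near $\sigma(V)$, and Theorem \ref{formula} applies. Finally, the $d_i(\la)$ determine the Jordan form, since $m_d(\la)=\#\{i:d_i(\la)=d\}$.
\end{proof}

\section{Proof of Theorem \ref{asym}(1): the pole at the origin}
\label{pflow}

Let $w_\zeta:=(-1)^n\zeta e_{n-1}$, so that $P_{w_\zeta}(x)=x^n-\zeta x$. The disk $\zeta\mapsto w_\zeta$ gives $l_{\G_n}(0,w_\zeta)\le|\zeta|$. It is therefore enough to find a competitor $u$ for $g_{\G_n}(0,\cdot)$ with $u(w_\zeta)\ge\log|\zeta|$. We first build a suitable holomorphic function on the region $|s_1|<|s_{n-1}|$, and then extend the logarithm of its modulus by gluing.

Let $x_1,\dots,x_n$ be the zeros of $P_s$, and let $q_s(\omega):=\prod_j(1-\omega x_j)$. We start from the function of Agler and Young ($n=2$) and Costara \cite{AY,Co2}:
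$$
\Phi(s,\omega):=\frac{-q_s'(\omega)}{nq_s(\omega)-\omega q_s'(\omega)}
=\frac{\sum_jx_j(1-\omega x_j)^{-1}}{\sum_j(1-\omega x_j)^{-1}}.
$$
If $|\omega|\rho(s)<1$, the last denominator $S$ has real part greater than $n/2$, and $\omega\Phi=(S-n)/S$. So $\Phi$ is holomorphic on this open set, and $|\omega\Phi|<1$ there.

Averaging over roots of unity, define $\Psi$ by
$$
\Psi(s,\omega^{n-2}):=\frac1{n-2}\sum_{\eta^{n-2}=1}\Phi(s,\eta\omega).
$$
Then $\Psi(s,\mu)$ is holomorphic on $\{|\mu|\rho(s)^{n-2}<1\}$, which is a neighborhood of $\G_n\times\overline\D$. We have $|\Psi(s,\mu)|<1$ for $s\in\G_n$ and $|\mu|=1$. Since $\Psi(s,0)=s_1/n$, the function
$$
F(s,\mu):=\frac{\Psi(s,\mu)-s_1/n}{\mu}+\frac{(-1)^ns_{n-1}}n
$$
is holomorphic on the same neighborhood. Both $\Psi$ and $F$ vanish when $s=0$, and
\begin{equation}
\label{onZ}
\mu F=\Psi\quad\mbox{on}\quad Z:=\{(s,\mu)\in\G_n\times\overline\D:s_1=(-1)^n\mu s_{n-1}\}.
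\end{equation}
From $q_{w_\zeta}(\omega)=1-\zeta\omega^{n-1}$ we get
$$
\Phi(w_\zeta,\omega)=\frac{(n-1)\zeta\omega^{n-2}}{n-\zeta\omega^{n-1}},
\qquad\Psi(w_\zeta,\mu)=\frac{n-1}n\,\zeta\mu+O(\mu^2).
$$
Hence
\begin{equation}
\label{value}
F(w_\zeta,0)=\zeta.
\end{equation}

\begin{lemma}
\label{bound}
We have $|F|<1$ on $Z$.
\end{lemma}

\begin{proof}
Let $s(x)$ be the vector of elementary symmetric functions of $x\in\C^n$. For $0<\tau<1$, consider the compact set
$$
K:=\{(x,\mu):\max_j|x_j|\le\tau,\ (s(x),\mu)\in Z\}.
$$
Among the points of $K$ where $|F(s(x),\mu)|$ is largest, choose one, $(x^0,\mu^0)$, which maximizes $\sum_j|x_j|^2+|\mu|^2$.

No non-constant analytic disk in $K$ is centered at this point. Indeed, $F$ would be constant along such a disk by the maximum principle. Then $\sum_j|x_j|^2+|\mu|^2$ would attain its maximum at the center, which forces the disk to be constant.

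Suppose that $|\mu^0|<1$. If $|x_j^0|<\tau$ for some $j$, freeze the other coordinates of $x$. The equation of $Z$ becomes one polynomial equation in the two variables $(x_j,\mu)$. Its solution set contains a small non-constant disk centered at $(x_j^0,\mu^0)$, a contradiction.

So $|x_j^0|=\tau$ for all $j$. At $s=s(x^0)$ we then have $s_{n-1}=s_n\overline{s_1}/\tau^2$, and hence
$$
|s_1|=|\mu^0||s_{n-1}|=|\mu^0|\tau^{n-2}|s_1|.
$$
This forces $s_1=s_{n-1}=0$. But then $\{x^0\}\times\D\subset K$, again a contradiction.

Thus $|\mu^0|=1$, and \eqref{onZ} gives $|F|=|\Psi|<1$ at the maximum point. Since $\tau$ is arbitrary, the lemma follows.
\end{proof}

Now let
$$
v(s):=\max_{|\mu|=1}|\Psi(s,\mu)|,\qquad U:=\{s\in\G_n:|s_1|<|s_{n-1}|\}.
$$
The function $v$ is continuous on $\G_n$, with $v<1$, and $\log v$ is plurisubharmonic. On $U$ put
$$
\mu(s):=(-1)^ns_1/s_{n-1},\qquad f(s):=F(s,\mu(s)).
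$$
Then $f\in\O(U,\D)$ by Lemma \ref{bound}. For example, when $n=3$ one finds $f(s)=-(s_2^2+s_1s_3)/(s_2+s_1^2)$.

\begin{lemma}
\label{glue}
If $p\in\G_n\cap\partial U$, then $\limsup_{U\ni s\to p}|f(s)|\le v(p)$.
\end{lemma}

\begin{proof}
Along a sequence that realizes the upper limit, we may assume $\mu(s)\to\mu^0\in\overline\D$. Then $(p,\mu^0)\in Z$, and the upper limit is $|F(p,\mu^0)|$. Note that $|p_1|=|p_{n-1}|$.

If $p_{n-1}\ne0$, then $|\mu^0|=1$, and $|F(p,\mu^0)|=|\Psi(p,\mu^0)|\le v(p)$.

If $p_1=p_{n-1}=0$, then $\{p\}\times\overline\D\subset Z$. By \eqref{onZ}, $|F(p,\cdot)|\le v(p)$ on the unit circle, and hence on $\overline\D$.
\end{proof}

By Lemma \ref{glue} and the gluing lemma for plurisubharmonic functions, the function
$$
u:=\begin{cases}\max(\log v,\log|f|)&\mbox{on }U,\\ \log v&\mbox{on }\G_n\setminus U\end{cases}
$$
belongs to $PSH_-(\G_n)$. The functions $\Psi$ and $F$ are holomorphic near $\{0\}\times\overline\D$ and vanish on it, so $u(s)\le\log\|s\|+O(1)$ near $0$. Finally, for $\zeta\ne0$ we have $w_\zeta\in U$ and $\mu(w_\zeta)=0$, so \eqref{value} gives $u(w_\zeta)\ge\log|\zeta|$. \qed

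\section{Proof of Theorem \ref{asym}(2) and Corollary \ref{carazu}}
\label{pfup}

We use the elementary half of Poletsky's disk formula (see \cite{JP}). If $\varphi\in\O(\D,D)$ takes the value $p$ at distinct points $\zeta_1,\dots,\zeta_k$, then
\begin{equation}
\label{multi}
g_D(p,\varphi(0))\le\sum_{j=1}^k\log|\zeta_j|.
\end{equation}
To see this, subtract from $g_D(p,\varphi(\cdot))$ the logarithm of the modulus of the Blaschke product with zeros $\zeta_j$, and apply the maximum principle.

Put $k:=n-1$ and $\beta:=|t|$. The maps $(s_j)_j\mapsto(e^{ij\theta}s_j)_j$ are automorphisms of $\G_n$, so we may assume that the pole is $w_\beta$. We shall write down a disk that passes $k$ times through $w_\beta$ and gives the bound $\log\beta$, and then push its boundary into $\G_n$.

Since $\beta>\cos(\pi/k)$, we can choose
$$
c=|c|e^{i\pi/k},\qquad\cos(\pi/k)<|c|<\beta.
$$
If $\eta^k=1$, then $\re\big(e^{-i\pi/k}(c-\eta)\big)\ge|c|-\cos(\pi/k)>0$. Taking reciprocals, with $\alpha:=-e^{i\pi/k}$, we get
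\begin{equation}
\label{half}
\re\frac{\alpha}{\eta-c}>0\qquad\mbox{whenever }\eta^k=1.
\end{equation}
Define
\begin{align*}
b(\zeta)&:=\frac c\beta\cdot\frac{\beta-\zeta^k}{1-\beta\zeta^k},\\
Q(\zeta,x)&:=(x^k-\zeta^k)(x-\zeta b(\zeta)),\\
L(\zeta,x)&:=1+\frac{c-b(\zeta)}{1-c^k}\sum_{j=0}^{k-1}c^{k-1-j}\Big(\frac x\zeta\Big)^j,\\
R(\zeta,x)&:=\alpha\,\zeta(\zeta^k-\beta)(1-\beta\zeta^k)L(\zeta,x).
\end{align*}
Since $c-b(\zeta)=O(\zeta^k)$, all these functions are holomorphic for $\zeta$ in a neighborhood of $\overline\D$. In the variable $x$, the polynomial $Q$ is monic of degree $n$, and $R$ has degree less than $n$. So the identity
$$
P_{\varphi_\eps(\zeta)}(x)=Q(\zeta,x)+\eps R(\zeta,x)
$$
defines a holomorphic map $\varphi_\eps$ from a neighborhood of $\overline\D$ to $\C^n$. For every $\eps$,
\begin{equation}
\label{interp}
\varphi_\eps(0)=0,\qquad\varphi_\eps(\zeta)=w_\beta\quad\mbox{whenever }\zeta^k=\beta.
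\end{equation}

\begin{lemma}
\label{inside}
If $\eps>0$ is small enough, then $\varphi_\eps(\overline\D)\subset\G_n$.
\end{lemma}

\begin{proof}
Since $\log\rho\circ\varphi_\eps$ is subharmonic, it suffices to consider $|\zeta|=1$. The zeros of $Q(\zeta,\cdot)$ are then simple. One of them is $\zeta b(\zeta)$, of modulus $|c|/\beta<1$, and it stays in $\D$ under a small perturbation. The others are the points $\eta\zeta$ with $\eta^k=1$. At $x=\eta\zeta$,
$$
L=1+\frac{c-b(\zeta)}{\eta-c}=\frac{\eta-b(\zeta)}{\eta-c},\qquad
x\frac{\partial Q}{\partial x}=k\zeta^{k+1}(\eta-b(\zeta)).
$$
Also $(\zeta^k-\beta)(1-\beta\zeta^k)=\zeta^k|\zeta^k-\beta|^2$. By the implicit function theorem, the zero of $Q+\eps R$ near $\eta\zeta$ is
$$
\eta\zeta\left(1-\eps\,\frac{|\zeta^k-\beta|^2}{k}\cdot\frac{\alpha}{\eta-c}+O(\eps^2)\right),
$$
uniformly on the circle. By \eqref{half} and $|\zeta^k-\beta|\ge1-\beta$, it lies in $\D$ for all small $\eps>0$, uniformly in $\zeta$.
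\end{proof}

Fix such an $\eps$. Then $\varphi_\eps$ maps a disk of some radius $T>1$ into $\G_n$. Applying \eqref{multi} and \eqref{interp} to $\zeta\mapsto\varphi_\eps(T\zeta)$, we obtain
$$
g_{\G_n}(w_\beta,0)\le k\log\frac{\beta^{1/k}}{T}<\log\beta.
$$
This proves part (2). The last assertion of Theorem \ref{asym} follows from parts (1) and (2), the symmetry of $l_{\G_n}$, and the equality $c^*_{\G_n}=l_{\G_n}$ for $n\le2$. \qed

\begin{proof}[Proof of Corollary \ref{carazu}]
Theorem \ref{asym}(1) gives $A_{\G_n}(0;e_{n-1})=1$. Suppose that one of the strict inequalities fails. By Montel's theorem and the Schwarz lemma, there is then $f\in\O(\G_n,\D)$ with $|f(te_{n-1})|=|t|$ for all $t\in\D$. This implies
$$
g_{\G_n}(te_{n-1},0)\ge\log c^*_{\G_n}(te_{n-1},0)\ge\log|t|,
$$
contrary to Theorem \ref{asym}(2).
\end{proof}

\section{Proof of Proposition \ref{open}}
\label{pfopen}

We apply a M\"obius map to matrices and to zeros of polynomials, so as to replace $\D$ by the upper half-plane $\Hp$ in the definitions of $\Omega_n$ and $\G_n$. Call $(V,M)$ an \emph{equality pair} if equality holds in \eqref{contr}. This property depends only on $\sigma(M)$ and the similarity class of $V$. It is preserved by the automorphisms $h_\tau(x):=x/(1-\tau x)$, $\tau\in\R$, of $\Hp$.

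\begin{lemma}
\label{pencil}
Let $T=A+iB$, with $A,B$ Hermitian and $B$ positive definite, and put $T_\zeta:=A+\zeta B$. Then $(T,T_\zeta)$ is an equality pair for every $\zeta\in\Hp$.
\end{lemma}

\begin{proof}
The numerical range of $T_\zeta$ lies in $\Hp$, so its spectrum does too. The function $s_1$ maps $\G_n$ to $\Hp$, and $\zeta\mapsto\operatorname{tr}T_\zeta$ is an automorphism of $\Hp$. Hence
$$
g_\Hp(i,\zeta)\ge g_{\Omega_n}(T,T_\zeta)\ge g_{\G_n}(\sigma(T),\sigma(T_\zeta))\ge g_\Hp(i,\zeta).\qedhere
$$
\end{proof}

Let $V:=\diag(\la_1,\dots,\la_n)$ with $\la_j=\alpha_j+i\beta_j\in\Hp$. We require that $\la_1=\la_2$ and that no three of $\la_2,\dots,\la_n$ be collinear. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ in which $3$ is joined to $4$, each of $1,5,6,\dots,n$ is joined to $3$ and $4$, and $2$ is joined to $5$ and $6$. It has $2n-3$ edges. The vertices $1$ and $2$ are not adjacent and have no common neighbor.

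Give the edges weights $t_{jk}=t_{kj}>0$. Let $E$ have the entry $\sqrt{t_{jk}}$ at $(j,k)$ for each edge with $j<k$, and zeros elsewhere. The matrix $T:=h_\tau(V)+\eps E$ is triangular, and $e_1,e_2$ are eigenvectors, so it is similar to $h_\tau(V)$. For small $\eps>0$, Lemma \ref{pencil} shows that $(V,h_{-\tau}(T_\zeta))$ is an equality pair.

The map sending $n$ points to their elementary symmetric functions is open. So it suffices to show that the eigenvalues of $h_{-\tau}(T_\zeta)$ fill an open subset of $\C^n$ as the $2n$ real parameters $(t,\zeta,\tau)$ vary. We work near $\zeta=2i$, $\tau=0$.

Put $z_j:=\re h_\tau(\la_j)+\zeta\im h_\tau(\la_j)$. Then $z_1=z_2$, no three of $z_2,\dots,z_n$ are collinear, and
$$
T_\zeta=\diag(z_j)+\eps\Big(\frac{1-i\zeta}2E+\frac{1+i\zeta}2E^*\Big).
$$
Let $u_j:=\sum_k t_{jk}/(z_j-z_k)$, summed over the neighbors $k$ of $j$. Choose the weights so that $u_1\ne u_2$ at $\zeta=2i$, $\tau=0$. Second order perturbation theory shows that the eigenvalues of $h_{-\tau}(T_\zeta)$ are real-analytic in $(\eps,t,\zeta,\tau)$ and given by
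$$
y_j=h_{-\tau}\Big(z_j+\eps^2\,\frac{1+\zeta^2}4\,u_j+O(\eps^3)\Big).
$$
This is the usual formula for $j\ge3$. For $j=1,2$, write the corresponding invariant plane of $T_\zeta$ as a graph over the span of $e_1,e_2$. Because $1$ and $2$ are not adjacent and have no common neighbor, $T_\zeta$ acts on this plane by the matrix
$$
z_1I+\eps^2\,\frac{1+\zeta^2}4\big(\diag(u_1,u_2)+O(\eps)\big).
$$
The claim then follows from $u_1\ne u_2$.

At $\zeta=2i$, $\tau=0$ we have $z_j=\alpha_j+2i\beta_j$ and
$$
\frac{\partial}{\partial\tau}h_{-\tau}(z_j)=\re\la_j^2+2i\im\la_j^2-z_j^2=3\beta_j^2.
$$
So, up to non-zero real factors and errors $O(\eps)$, the partial derivatives of $y$ with respect to $t_{jk}$, $\re\zeta$, $\im\zeta$ and $\tau$ are
\begin{equation}
\label{columns}
\frac{e_j-e_k}{z_j-z_k},\qquad(\beta_j)_j,\qquad(i\beta_j)_j,\qquad(\beta_j^2)_j.
\end{equation}
By the inverse function theorem, it remains to check that these vectors span $\C^n$ over $\R$.

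Suppose that the functional $y\mapsto\re\sum_jp_jy_j$ vanishes on all of them. Then, for each edge, $p_j-p_k$ is orthogonal to $z_j-z_k$ in $\R^2$. This lets us choose $\xi\in\C$ and $\theta\in\R$ so that $p_j':=p_j-\xi-i\theta z_j$ vanishes for $j=3,4$. The $p_j'$ satisfy the same orthogonality relations. Taking the vertices in the order $1,5,6,\dots,n,2$, each $p_j'$ is orthogonal to two independent directions, and so vanishes.

Thus $\re p_j=\re\xi-2\theta\beta_j$. The remaining vectors in \eqref{columns} give $\sum\beta_jp_j=0$ and $\sum\beta_j^2\re p_j=0$, whence $\sum\beta_j(\re p_j)^2=0$. The $\beta_j$ are positive and not all equal, so $\theta=0$. Then $\sum\beta_jp_j=0$ gives $\xi=0$, and the functional is zero. \qed

\begin{rem}
We do not know the least dimension in which Proposition \ref{open} holds, nor an explicit description of all the equality pairs.
\end{rem}

\end{document}
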